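\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bT}{\mathbf T}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lac}{\mathrm{lac}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title[H\"ormander multipliers with Lipschitz singularities]{The full range of exponents for multilinear H\"ormander multipliers with Lipschitz singularities}
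\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bilinear multiplier satisfying an $H^s$ H\"ormander condition, $s>1$, relative to finitely many non-degenerate Lipschitz curves maps $L^{p_1}\times L^{p_2}$ to $L^p$ for all $1<p_1,p_2\le\infty$ with $2/3<p<\infty$, and to weak $L^p$ when $p=2/3$. Chen, Hsu and Lin had obtained the local $L^2$ range. More generally, we treat $n$-linear multipliers, Lipschitz singular sets of any dimension $k<(n+1)/2$, and all $L^r$-based Sobolev spaces. Examples show that the Sobolev threshold, the range of exponents and the bound on $k$ are optimal, and that non-degeneracy cannot be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$. Let $V\subset\R^{n+1}$ be the hyperplane $\xi_1+\dots+\xi_{n+1}=0$, equipped with the measure $d\xi=d\xi_1\cdots d\xi_n$. A bounded function $m$ on $V$ defines an operator $T_m$ on Schwartz functions and a form $\Lambda_m$ by
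\[
\Lambda_m(f_1,\dots,f_{n+1})=\int_\R T_m(f_1,\dots,f_n)f_{n+1}=\int_V m(\xi)\prod_{j=1}^{n+1}\widehat f_j(\xi_j)\,d\xi .
\]
We are interested in the inequality
\begin{equation}\label{goal}
\|T_m(f_1,\dots,f_n)\|_{L^p}\le C\prod_{j=1}^n\|f_j\|_{L^{p_j}},\qquad 1<p_j\le\infty,\quad \frac1p=\sum_{j=1}^n\frac1{p_j}>0,
\end{equation}
and in its weak type version, with $L^{p,\infty}$ on the left. Put $1/p_{n+1}=1-1/p$, which may be negative, and $\bp=(p_1,\dots,p_{n+1})$. For any $(n+1)$-tuple $\bp$ and $1<r<\infty$ define
\[
\Theta(\bp)=\sum_{j=1}^{n+1}\max\Big(\frac1{p_j},\frac12\Big),\qquad
\sigma(\bp,r)=\max\Big\{\frac nr,\ \sum_{j=1}^{n+1}\max\Big(\frac1{p_j},\frac12,\frac1r\Big)-1\Big\}.
\]

For symbols singular at a single point, the smooth theory is due to Coifman and Meyer \cite{CM}, and Tomita \cite{To} reached the H\"ormander condition in $H^s$, $s>n/2$. In the bilinear case, the smoothness needed in the Sobolev spaces $L^r_s$ with $r\ge2$ was determined by Grafakos, He and Honz\'ik \cite{GHH} and by Grafakos and Nguyen \cite{GN}.

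Singular sets of positive dimension entered with the bounds of Lacey and Thiele \cite{LT1,LT2} for the bilinear Hilbert transform, see also \cite{GiN}. Muscalu, Tao and Thiele \cite{MTT} considered symbols with a large number of derivative bounds away from a non-degenerate subspace of dimension $k$. Their theorem gives \eqref{goal} when $\Theta(\bp)<n+1-k$, which forces $k<(n+1)/2$. Sparse bounds in the corresponding open range are due to Culiuc, Di Plinio and Ou \cite{CDO} and to Benea and Muscalu \cite{BM}. For $n=2$ and a singular line, the weak type bound at $p=2/3$ was proved recently by Di Plinio \cite{DP} for this smooth class, and independently by Hu \cite{Hu} for the bilinear Hilbert transform.

Less is known under minimal smoothness. Chen, Hsu and Lin \cite{CHL} proved \eqref{goal} for $n=2$ and $2<p_1,p_2,p_3<\infty$, assuming an $H^s$ condition with $s>1$ relative to finitely many non-degenerate Lipschitz curves. Becker and Durcik \cite{BD} covered the whole range $p>2/3$ for the special symbols $\widetilde m(\xi_1-\xi_2)$, assuming a one-variable H\"ormander condition of order greater than $\max(1/2,1/p-1/2)$. Their result neither contains nor is contained in the one below.

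Call a nonempty closed set $\Gamma\subset V$ \emph{$(k,\delta)$-non-degenerate}, where $0<\delta\le1$, if for every set $S$ of $k$ indices
\begin{equation}\label{nondeg}
\max_{j\in S}|\gamma_j-\gamma_j'|\ge\delta|\gamma-\gamma'|\qquad(\gamma,\gamma'\in\Gamma).
\end{equation}
Examples are the subspaces of \cite{MTT} and graphs over them with small Lipschitz constant. For $n=2$ and $k=1$, the cone condition of \cite{CHL} implies \eqref{nondeg}, by Lemma 2.2 of that paper. Write $d_\Gamma(\beta)=\dist(\beta,\Gamma)$. Fix a smooth function $\Phi$ on $V$ which equals $1$ for $|\xi|\le1/10$ and vanishes for $|\xi|\ge1/5$, and set
\[
\|m\|_{r,s,\Gamma}=\sup_{\beta\in V\setminus\Gamma}\big\|m\big(\beta+d_\Gamma(\beta)\,\cdot\,\big)\Phi\big\|_{L^r_s(V)} .
\]
For $r=2$ this is the quantity used in \cite{CHL}.

\begin{theorem}\label{main}
Let $1\le k<(n+1)/2$ and let $\Gamma$ be a union of $N$ sets, each $(k,\delta)$-non-degenerate. Let $\bp$ be as in \eqref{goal}, let $1<r<\infty$ and $s>\sigma(\bp,r)$, and suppose $\|m\|_{r,s,\Gamma}\le1$.
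\begin{enumerate}
\item If $\Theta(\bp)<n+1-k$, then \eqref{goal} holds.
\item If $\Theta(\bp)=n+1-k$, then the weak type version of \eqref{goal} holds.
\end{enumerate}
The constants depend only on $n,k,\delta,N,\bp,r,s$.
\end{theorem}

Evaluating $\Theta$ and $\sigma$ for $n=2$ gives the following.

\begin{corollary}\label{bilinear}
Let $n=2$, $k=1$, and suppose $\|m\|_{2,s,\Gamma}\le1$ for some $s>1$. Then \eqref{goal} holds whenever $p>2/3$, and its weak type version holds when $p=2/3$. The same is true if $\|m\|_{r,s,\Gamma}\le1$ with $2\le r<\infty$ and
\[
s>\max\Big\{\frac2r,\ \frac12,\ \frac1{p_1},\ \frac1{p_2},\ 1-\frac1p,\ \frac1p-\frac12\Big\}.
\]
\end{corollary}

So the hypothesis of \cite{CHL} already gives the whole Lacey--Thiele range and its endpoint. In the local $L^2$ range that hypothesis can be weakened to $L^4_s$ with $s>1/2$. The threshold in Corollary \ref{bilinear} is the one found in \cite{GN} for a single singular point.

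We deduce Theorem \ref{main} from a sparse bound, which we state in terms of a maximal function. Write $\avg f_{q,I}=(|I|^{-1}\int_I|f|^q)^{1/q}$ and
\[
\cM_\bq(f_1,\dots,f_{n+1})(x)=\sup_{I\ni x}\prod_{j=1}^{n+1}\avg{f_j}_{q_j,I}.
\]

\begin{theorem}\label{sparse}
Let $k$ and $\Gamma$ be as in Theorem \ref{main}. Let $1<q_j\le2$ satisfy $\sum_{j=1}^{n+1}1/q_j\le n+1-k$. If $1<r<\infty$, $s>\sigma(\bq,r)$ and $\|m\|_{r,s,\Gamma}\le1$, then
\[
|\Lambda_m(f_1,\dots,f_{n+1})|\le C\int_\R\cM_\bq(f_1,\dots,f_{n+1})
\]
for all Schwartz functions $f_1,\dots,f_n$ and all $f_{n+1}\in L^1\cap L^\infty$.
\end{theorem}

For the converse direction, say that $(\Gamma,r,s,\bp)$ is of \emph{strong type} if \eqref{goal} holds with $C$ a fixed multiple of $\|m\|_{r,s,\Gamma}$ for all $m\in C_c^\infty(V\setminus\Gamma)$. Define \emph{weak type} likewise.

\begin{theorem}\label{sharp}
Let $1<r<\infty$, $s>0$, and let $\bp$ be as in \eqref{goal}.
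\begin{enumerate}
\item For every nonempty closed $\Gamma\ne V$, weak type implies $s>n/r$ and $s\ge\sigma(\bp,r)$.
\item Let $\Gamma$ be a subspace of dimension $1\le k<n$ satisfying \eqref{nondeg}, and let $p_1,\dots,p_n<\infty$. Weak type implies $k<(n+1)/2$ and $\Theta(\bp)\le n+1-k$. Strong type implies $\Theta(\bp)<n+1-k$.
\item Let $n=2$ and $1<p_1,p_2,p<\infty$. If $\Gamma$ is a compact regular $C^1$ arc with a tangent parallel to one of the lines $\{\xi_j=0\}$, then strong type fails.
\end{enumerate}
\end{theorem}

A compact regular $C^1$ arc without such a tangent is covered by Theorem \ref{main}, so (3) characterizes the admissible arcs. For a degenerate line, unboundedness is known \cite{K1}. Part (2) extends the bilinear example of Lacey \cite{La}, see also \cite[Remark 1.4]{CDO}. Kesler \cite{K2} found unbounded multipliers for certain subspaces of dimension roughly $n/2$. Part (2) applies to every non-degenerate subspace and includes the critical dimension $k=(n+1)/2$. In particular, the smooth symbol class containing the trilinear Hilbert transform has no uniform bounds. This says nothing against that operator itself, for which an $L^3$ bound is announced in \cite{OA}.

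To our knowledge, Theorem \ref{main}(2) for $n\ge3$ and the equality case of Theorem \ref{sparse} are new even for smooth symbols and linear $\Gamma$. We do not decide the borderline smoothness $s=\sigma(\bp,r)>n/r$, and we do not treat $p_j=1$.

\section{Overview of the proof}\label{overview}

We split each Whitney piece of $m$ according to the distance $R$ at which its kernel lives. Such a part is bounded by $L^u$ averages over phase plane rectangles of area $R$, with a gain of a power of $R$. We then run the time-frequency analysis directly on these large rectangles and lose only a power of $\log R$.

Long $L^2$ averages appear in the tent estimate of \cite{CHL}, and logarithmic dependence on a spatial shift is the theme of \cite{BD}. The selection and orthogonality arguments adapt those of \cite{LT1,MTT}. The counting of intersections of tents follows an idea of \cite{DPT}, and the outer stopping time follows \cite{CDO,BM}. At the endpoint, the summation over level sets is patterned on the Christ--Janson interpolation argument used in \cite{DP}.

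Implicit constants may depend on $n,k,\delta,N,r,s$ and the exponents, but never on $R$. Set
\[
\rho=2(n+1),\qquad B=4\rho+1,\qquad C_0=2(n+1)B,\qquad A=14C_0/\delta,
\]
and fix a power of two $D>2A$. Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ is real, equals $1$ on $[-\rho/2,\rho/2]$ and is supported in $[-\rho,\rho]$.

A \emph{grid} $\cD$ is a family of intervals of lengths $3\cdot2^i$, $i\in\Z$, such that those of each length partition $\R$ and each is a union of two of half the length. The triples $3I$ of the dyadic intervals form a union of three grids \cite{LN}. Fix a grid $\cD$ and a number $R=3\cdot2^i$ with $i\ge0$.

A \emph{tile} is a pair $t=(I_t,c_t)$ with $I_t\in\cD$ and $c_t\in\ell_t\Z$, where $\ell_t=R/|I_t|$ is its \emph{scale}. Let $\Delta_t$ be the Fourier multiplier with symbol $\widehat\varphi((\xi-c_t)/\ell_t)$, and put
\[
F_uf(t)=\avg{\Delta_tf}_{u,I_t}.
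\]
A \emph{multi-tile} is a pair $P=(I_P,c_P)$ with $I_P\in\cD$ such that $\ell=\ell_P=R/|I_P|$ and $c=c_P$ satisfy
\begin{equation}\label{whitney}
c\in V\cap\ell\Z^{n+1},\qquad C_0\ell\le d_\Gamma(c)\le4C_0\ell .
\end{equation}
Its components are the tiles $P_j=(I_P,c_{P,j})$. Given $u_1,\dots,u_{n+1}\in[1,2]$ and a set $\bP$ of multi-tiles, the model form is
\[
\cL_\bP(f_1,\dots,f_{n+1})=\sum_{P\in\bP}|I_P|\prod_{j=1}^{n+1}F_{u_j}f_j(P_j).
\]
All functions $f,f_j$ in the rest of this section belong to $L^1\cap L^\infty$.

\begin{proposition}[Bound of the model form]\label{model}
Let $k,\Gamma,\bq$ be as in Theorem \ref{sparse} and let $1\le u_j<q_j$. For every set $\bP$ of multi-tiles,
\[
\cL_\bP(f_1,\dots,f_{n+1})\lesssim(\log R)^{\frac{n+1}2}\int_\R\cM_\bq(f_1,\dots,f_{n+1}).
\]
\end{proposition}

Section \ref{secmain} derives Theorems \ref{sparse} and \ref{main} from this proposition, which is proved in Section \ref{secmodel}. We make three reductions. We may take $\bP$ finite. We may take $N=1$, because $d_\Gamma(c)$ is the distance from $c$ to one of the $N$ pieces. Finally, after splitting $\bP$ into boundedly many classes, we may take it \emph{separated}: any two scales have ratio in $D^\Z$, and the coordinates of two centres $c_P$ of the same scale $\ell$ differ by multiples of $D\ell$. Separated sets of tiles are defined in the same way. These reductions remain in force for the rest of this section.

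Let $\gamma(P)$ be a point of $\Gamma$ nearest to $c_P$.

\begin{lemma}\label{geometry}
Let $P,Q\in\bP$.
\begin{enumerate}
\item If $\gamma\in\Gamma$, then $|c_{P,j}-\gamma_j|>B\ell_P$ for at least two indices $j$.
\item If $|\gamma(P)_j-\gamma(Q)_j|\le10C_0\ell_P$ for $k$ indices $j$, then $|c_P-\gamma(Q)|\le A\ell_P$.
\item If $I_P=I_Q$ and $|c_{P,j}-c_{Q,j}|\le2A\ell_P$ for $k$ indices $j$, then $P=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coordinates of $c_P-\gamma$ add up to zero. If (1) failed, we would get $|c_P-\gamma|\le2nB\ell_P<C_0\ell_P$, contrary to \eqref{whitney}. Part (2) follows from \eqref{nondeg} and $|c_P-\gamma(P)|\le4C_0\ell_P$. In (3), separation gives $c_{P,j}=c_{Q,j}$ for these $k$ indices. Then (2) applies, so $|c_P-c_Q|\le2A\ell_P$, and separation gives $c_P=c_Q$.
\end{proof}

A \emph{stopping region} with top $I_0\in\cD$ is a finite nonempty set $\cI\subset\cD$ of subintervals of $I_0$ such that $I\in\cI$, $I'\in\cD$ and $I\subset I'\subset I_0$ imply $I'\in\cI$. Put
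\[
\chi_I(x)=\Big(1+\frac{\dist(x,I)}{|I|}\Big)^{-2n-4},\qquad
[f]_{u,I}=\Big(\frac1{|I|}\int|f|^u\chi_I\Big)^{1/u},
\]
and $a_u(f)=\max_{I\in\cI}[f]_{u,I}$. The main estimate concerns a single stopping region.

\begin{proposition}[Tent estimate]\label{tent}
Suppose $I_P\in\cI$ for all $P\in\bP$, and let
\[
z_j(w)=(\log R)^{1/2}\min_{1/2\le\alpha\le1/u_j}a_1(f_j)^{2\alpha-1}\big(a_2(f_j)w^{-1/2}\big)^{2-2\alpha}.
\]
Then
\[
\cL_\bP(f_1,\dots,f_{n+1})\lesssim|I_0|\sum_{w\in\{1,4,16,\dots\}}w^k\prod_{j=1}^{n+1}z_j(w).
\]
\end{proposition}

Its proof rests on three facts about a single function, in which $\Gamma$ plays no role. Let $\cX$ be a finite separated set of tiles with intervals in $\cI$. A \emph{tent} is a set $T\subset\cX$, together with an interval $I_T\in\cI$ and a frequency $\xi_T\in\R$, such that
\begin{equation}\label{tentdef}
\begin{aligned}
&\{t\in\cX: I_t\subset I_T,\ |c_t-\xi_T|\le B\ell_t\}\\
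&\qquad\subset T\subset\{t\in\cX: I_t\subset I_T,\ |c_t-\xi_T|\le A\ell_t\}.
\end{aligned}
\end{equation}
By separation, all tiles of one scale in a tent have the same centre. Let $T^<$ and $T^>$ consist of the $t\in T$ with $c_t<\xi_T-B\ell_t$ and $c_t>\xi_T+B\ell_t$ respectively, and let $T^\lac=T^<\cup T^>$.

A \emph{tent system} on $\cX$ is a finite family $\bT$ of tents such that each $t\in\cX$ lies in some $T\in\bT$ with $I_T=I_t$. Relative to $\bT$, the \emph{size} of $f$ on $\cY\subset\cX$ is
\[
\|f\|_{S^u(\cY)}=\max\Big\{\max_{t\in\cY}F_uf(t),\ \max_{T\in\bT}\Big(\frac1{|I_T|}\sum_{t\in\cY\cap T^\lac}|I_t|F_uf(t)^2\Big)^{1/2}\Big\}.
\]

\begin{proposition}[Global estimate]\label{global}
We have
\[
\|f\|_{S^2(\cX)}\lesssim a_2(f),\qquad\|f\|_{S^1(\cX)}\lesssim(\log R)^{1/2}a_1(f).
\]
\end{proposition}

\begin{proposition}[Selection algorithm]\label{select}
Suppose $\|f\|_{S^2(\cY)}\le2\lambda$ with $\lambda>0$. There are three finite families of pairs $(T,U)$, with $T\in\bT$ and $U\subset T\cap\cY$, having the following properties.
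\begin{itemize}
\item Covering: if $\cY'$ is $\cY$ with all the tents $T$ removed, then $\|f\|_{S^2(\cY')}\le\lambda$.
\item Estimate: $\frac12\lambda^2|I_T|\le\sum_{t\in U}|I_t|F_2f(t)^2\le4\lambda^2|I_T|$.
\item Orthogonality: within each family the sets $U$ are disjoint. If $(T,U)$ and $(T',U')$ belong to the same family, possibly being equal, and $t\in U$, $t'\in U'$, then
\begin{equation}\label{orth}
\ell_{t'}>\ell_t\ \text{ and }\ |c_t-c_{t'}|\le4\rho\ell_{t'}\quad\Longrightarrow\quad I_{t'}\cap I_T=\varnothing .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proposition}[Bessel type estimate]\label{bessel}
For each of these three families and each $J\in\cD$,
\[
\sum_{(T,U):\,I_T\subset J}|I_T|\lesssim\lambda^{-2}a_2(f)^2|J|.
\]
\end{proposition}

\section{Proof of Theorems \ref{sparse} and \ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem \ref{sparse}]
Since $s>\sigma(\bq,r)$, we can choose $u_j$ with
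\begin{equation}\label{uchoice}
1\le u_j<\min(q_j,r),\qquad 1+\frac nr\le\sum_{j=1}^{n+1}\frac1{u_j}<1+s .
\end{equation}
Indeed, take each $1/u_j$ slightly larger than $\max(1/q_j,1/r)$, and then increase these numbers further if their sum is below $1+n/r$. Put $\eta=1+s-\sum_j1/u_j>0$.

\emph{Whitney decomposition.} The set $\Gamma$ has measure zero in $V$, because $k<n$. The function $m$ is bounded, because $s>n/r$. Let $\psi\ge0$ be smooth on $V$, equal to $1$ for $|\zeta|\le n$ and supported in $|\zeta|\le n+1$. Let $X(\xi)=\sum\psi((\xi-c)/\ell)$, summed over the pairs $(\ell,c)$ with $\ell\in2^\Z$ that satisfy \eqref{whitney}.

Given $\xi\notin\Gamma$, choose $\ell$ with $\frac32C_0\ell\le d_\Gamma(\xi)<3C_0\ell$ and a point $c\in V\cap\ell\Z^{n+1}$ within $n\ell$ of $\xi$. This pair satisfies \eqref{whitney}, so $X\ge1$ off $\Gamma$. The sum has bounded overlap, and $|\partial^\alpha X|\lesssim_\alpha d_\Gamma^{-|\alpha|}$. Hence $m$ is the sum of the pieces $m_{\ell,c}=m\,\psi((\cdot-c)/\ell)/X$. Since $(n+1)\ell\le d_\Gamma(c)/10$, each function $\mu(\zeta)=m_{\ell,c}(c+\ell\zeta)$ satisfies $\|\mu\|_{L^r_s}\lesssim1$. It is supported in $|\zeta|\le n+1$.

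\emph{A single piece.} Regard $\mu$ as a function of $(\zeta_1,\dots,\zeta_n)$. Let $\mu=\sum_{i\ge0}\mu_i$ be a Littlewood--Paley decomposition in which the inverse Fourier transform $K_i$ of $\mu_i$ is supported in $|y|\le2^i$. If $E$ runs over a tiling of $\R^n$ by unit cubes, then
\begin{equation}\label{amalgam}
\sum_E\|\mu_i\|_{L^r(E)}\lesssim2^{-is}.
\end{equation}
For the boundedly many cubes near the support of $\mu$ this follows from $\|\mu_i\|_r\lesssim2^{-is}$. For the others it follows from the decay of the Littlewood--Paley kernels.

By \eqref{uchoice}, the exponents $b_j=u_j'/r'$ satisfy $b_j\ge1$ and $\sum_j1/b_j\le n$. Young's inequality states that $\int_V\prod_jH_j(\zeta_j)\,d\zeta\le\prod_j\|H_j\|_{b_j}$ for $H_j\ge0$ when $\sum_j1/b_j=n$. On $E$ each $\zeta_j$ ranges over an interval of bounded length, so up to a constant the inequality on $E$ persists for $\sum_j1/b_j\le n$. Apply H\"older's inequality on $E$, then Young's inequality with $H_j=|\widehat h_j|^{r'}$, then the Hausdorff--Young inequality. Summing by \eqref{amalgam}, we get
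\begin{equation}\label{young}
|\Lambda_{\mu_i}(h_1,\dots,h_{n+1})|\lesssim2^{-is}\prod_{j=1}^{n+1}\|h_j\|_{u_j}.
\end{equation}
On the spatial side,
\[
\Lambda_{\mu_i}(g_1,\dots,g_{n+1})=\iint K_i(y)\,g_1(x-y_1)\cdots g_n(x-y_n)\,g_{n+1}(x)\,dy\,dx .
\]
If $x$ lies in a dyadic interval $I'$ of length $2^i$, then only the values of $g_1,\dots,g_n$ on $3I'$ matter. So \eqref{young} gives
\begin{equation}\label{single}
|\Lambda_{\mu_i}(g_1,\dots,g_{n+1})|\lesssim2^{-i\eta}\sum_{|I'|=2^i}|3I'|\prod_{j=1}^{n+1}\avg{g_j}_{u_j,3I'}.
\end{equation}

Now define $g_j$ by $\widehat g_j(\zeta)=\ell\,\widehat\varphi(\zeta)\widehat f_j(c_j+\ell\zeta)$. Then
\[
\Lambda_{m_{\ell,c}}(f_1,\dots,f_{n+1})=\ell^{-1}\Lambda_\mu(g_1,\dots,g_{n+1}).
\]
With $R=3\cdot2^i$ we have $\avg{g_j}_{u_j,3I'}=F_{u_j}f_j(t)$ for the tile $t=(\ell^{-1}(3I'),c_j)$. Sum \eqref{single} over $(\ell,c)$ and apply Proposition \ref{model} in each of the three grids. This bounds $|\Lambda_m|$ by a multiple of $\sum_{i\ge0}2^{-i\eta}(1+i)^{(n+1)/2}\int\cM_\bq$, and the series converges.
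\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the Hardy--Littlewood maximal operator and $M_qf=(M|f|^q)^{1/q}$. Suppose that $\bq$ satisfies the hypotheses of Theorem \ref{sparse} and that $p<q_{n+1}'$. Fix $b$ with $\max(p,1)<b<q_{n+1}'$. Write $T=T_m(f_1,\dots,f_n)$ and $G=\prod_{j\le n}M_{q_j}f_j$.

Let $E$ be a bounded measurable subset of $\{|T|>\lambda,\ G\le\lambda\}$, and let $f_{n+1}=1_E\overline T/|T|$. Every interval $I$ meeting $E$ satisfies $\prod_{j\le n}\avg{f_j}_{q_j,I}\le\lambda$. Hence $\cM_\bq\le\min(G,\lambda)\,M_{q_{n+1}}1_E$. As $b'>q_{n+1}$, Theorem \ref{sparse} yields $\lambda|E|\lesssim\|\min(G,\lambda)\|_b|E|^{1/b'}$. Adding the set $\{G>\lambda\}$, we obtain
\[
|\{|T|>\lambda\}|\lesssim\lambda^{-b}\int\min(G,\lambda)^b .
\]
Since $p<b$, this implies $\|T\|_p\lesssim\|G\|_p$ and $\|T\|_{p,\infty}\lesssim\|G\|_{p,\infty}$.

For (1), take $1/q_j=\max(1/p_j,1/2)+\varepsilon$ for all $j\le n+1$, with $\varepsilon>0$ small. Then $\bq$ is as required, and $\|G\|_p\lesssim\prod_j\|f_j\|_{p_j}$ by the maximal theorem.

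For (2), we have $\sum_j(1/p_j-1/2)_+=(n+1)/2-k\ge1/2$, and each term is less than $1/2$. So at least two of the $1/p_j$ exceed $1/2$. Since $\sum_{j\le n+1}1/p_j=1$, this forces $1/p_{n+1}<0$, that is, $p<1$. Take $1/q_j=\max(1/p_j,1/2)$. Then $q_{n+1}'=2>p$. The weak type maximal inequality and H\"older's inequality for weak $L^p$ spaces give $\|G\|_{p,\infty}\lesssim\prod_j\|f_j\|_{p_j}$.
\end{proof}

\section{Proof of Proposition \ref{tent}: Tent Estimate}

Write $F_j(P)=F_{u_j}f_j(P_j)$, and discard every $P$ for which some $F_j(P)$ vanishes. The variables $w,w_j,W$ range over $\{1,4,16,\dots\}$. Each $z_j$ is non-increasing and satisfies $z_j(4w)\ge z_j(w)/2$. Hence
\begin{equation}\label{geomsum}
\sum_{w\le W}wz_j(w)\lesssim Wz_j(W).
\end{equation}

\subsection*{Decomposition of one function}
Let $\bT$ be a tent system on a set $\cX$. Start from Proposition \ref{global} and apply Propositions \ref{select} and \ref{bessel} repeatedly to $f_j$, halving $\lambda$ each time. This gives sets $\cX=\cX_1\supset\cX_4\supset\cdots$ and families $\bT_w\subset\bT$ covering $\cX_w\setminus\cX_{4w}$, such that
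\begin{equation}\label{levels}
\|f_j\|_{S^2(\cX_w)}\lesssim a_2(f_j)w^{-1/2},\qquad\sum_{T\in\bT_w,\ I_T\subset J}|I_T|\lesssim w|J|\quad(J\in\cD).
\end{equation}
Every tile with $F_2f_j(t)>0$ is eventually removed. For $1/2\le\alpha\le1/u_j$, H\"older's inequality gives
\[
F_{u_j}f_j\le F_{1/\alpha}f_j\le(F_1f_j)^{2\alpha-1}(F_2f_j)^{2-2\alpha}.
\]
Another application of H\"older's inequality, together with Proposition \ref{global}, yields
\begin{equation}\label{zbound}
\|f_j\|_{S^{u_j}(\cX_w)}\lesssim z_j(w).
\end{equation}

For each $j$, apply this to $\cX^j=\{P_j:P\in\bP\}$ and to the system $\bT^j$ of all tents
\[
\{t\in\cX^j:I_t\subset I,\ |c_t-\xi|\le A\ell_t\},\qquad I\in\cI,\quad\xi\in\{\gamma(Q)_j:Q\in\bP\}.
\]
This assigns to each $P$ and $j$ a level $w_j(P)$, with $P_j\in\cX^j_{w_j(P)}$, and a tent $T_j(P)\in\bT^j_{w_j(P)}$ containing $P_j$. Call $j$ \emph{lacunary for $P$} if $P_j\in T_j(P)^\lac$. Choose a set $S(P)$ of $k$ indices carrying the $k$ smallest levels. It suffices to treat the multi-tiles with a given value $S$ of $S(P)$ and a given set of lacunary indices.

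For any set $S'$ of indices and any levels $w_i$, we have
\begin{equation}\label{count}
\sum_{T_i\in\bT^i_{w_i}\ (i\in S')}\Big|\bigcap_{i\in S'}I_{T_i}\Big|\lesssim|I_0|\prod_{i\in S'}w_i,
\end{equation}
where an empty intersection means $I_0$. Indeed, intervals of $\cD$ with a common point are nested. Fix their order and apply \eqref{levels} successively, starting with the smallest interval.

\subsection*{Case 1: two indices $a,b\in S$ are lacunary}
Fix the levels $w_i$ and tents $T_i$ for $i\in S$. Put $W=\max_{i\in S}w_i$ and $J=\bigcap_{i\in S}I_{T_i}$. Let $\bQ$ be the set of multi-tiles with these data, which we may assume nonempty. By Lemma \ref{geometry}(3), $P\in\bQ$ is determined by $I_P$.

For $i=a,b$, the tiles $P_i$ lie in $\cX^i_{w_i}$ and in the lacunary part of the tent of $\bT^i$ with data $(J,\xi_{T_i})$. Use the Cauchy--Schwarz inequality for these two factors and take the supremum of the others. Since $w_j(P)\ge W$ for $j\notin S$, \eqref{zbound} gives
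\[
\cL_\bQ\lesssim|J|\prod_{i\in S}z_i(w_i)\prod_{j\notin S}z_j(W).
\]
Sum over the tents by \eqref{count}, and over the levels with maximum $W$ by \eqref{geomsum}. The result is $\lesssim|I_0|W^k\prod_jz_j(W)$, and it remains to sum over $W$.

\subsection*{Case 2: at most one index in $S$ is lacunary}
Choose $a\in S$ so that no index of $S'=S\setminus\{a\}$ is lacunary. Fix the levels $w_i$ and tents $T_i$ for $i\in S'$, and let $\bQ$ be the set of multi-tiles with these data. Put $W=\max_{i\in S'}w_i$ and $J=\bigcap_{i\in S'}I_{T_i}$, with $W=1$ and $J=I_0$ if $k=1$. Every $P\in\bQ$ satisfies
\begin{equation}\label{frozen}
I_P\subset J,\qquad|c_{P,i}-\xi_{T_i}|\le B\ell_P\ \ (i\in S'),\qquad w_j(P)\ge W\ \ (j\notin S).
\end{equation}
For $Q\in\bQ$ let
\[
\bQ(Q)=\{P\in\bQ:I_P\subset I_Q,\ |c_P-\gamma(Q)|\le A\ell_P\}.
\]

Fix $j\notin S'$. By \eqref{frozen} and Lemma \ref{geometry}(3), the map $P\mapsto P_j$ is injective on $\bQ$. We claim that the images of the sets $\bQ(Q)$, with data $(I_Q,\gamma(Q)_j)$, form a tent system on the image of $\bQ$. Since $Q\in\bQ(Q)$, only the first inclusion in \eqref{tentdef} needs proof.

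Suppose $P\in\bQ$, $I_P\subset I_Q$ and $|c_{P,j}-\gamma(Q)_j|\le B\ell_P$. Then $|\gamma(P)_j-\gamma(Q)_j|\le5C_0\ell_P$. For $i\in S'$, \eqref{frozen} and $\ell_Q\le\ell_P$ show that both $\gamma(P)_i$ and $\gamma(Q)_i$ are within $5C_0\ell_P$ of $\xi_{T_i}$. Lemma \ref{geometry}(2), applied to the $k$ indices $S'\cup\{j\}$, gives $P\in\bQ(Q)$. This proves the claim.

We now repeat the decomposition with these new tent systems, treating all $j\notin S'$ at each level $w$ before passing to the next. We obtain sets $\bQ=\bQ_1\supset\bQ_4\supset\cdots$ with empty intersection. The difference $\bQ_w\setminus\bQ_{4w}$ is covered by sets $\bQ(Q)$ with $\sum|I_Q|\lesssim w|J|$, and \eqref{zbound} holds in the new system for the $j$-th components of $\bQ_w$, for each $j\notin S'$.

Consider one of the sets $\bQ(Q)\cap\bQ_w$. It contains at most one multi-tile over each interval. By Lemma \ref{geometry}(1), it is a union of boundedly many parts, on each of which two fixed components are lacunary with respect to $\gamma(Q)$. Moreover, for every $j$, its $j$-th components lie in the tent of $\bT^j$ with data $(I_Q,\gamma(Q)_j)$, so the first decomposition bounds their size as well. Using Cauchy--Schwarz as in Case 1, we get
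\[
\cL_{\bQ(Q)\cap\bQ_w}\lesssim|I_Q|\,z_a(w)\prod_{i\in S'}z_i(w_i)\prod_{j\notin S}z_j(\max(w,W)).
\]
Sum over $Q$ and $w$. By \eqref{geomsum} for $z_a$, the terms with $w<W$ are dominated by the term $w=W$. Thus
\[
\cL_\bQ\lesssim|J|\prod_{i\in S'}z_i(w_i)\sum_{w\ge W}w\prod_{j\notin S'}z_j(w).
\]
Finally, sum over the tents $T_i$ by \eqref{count} and over $w_i\le w$ by \eqref{geomsum}. Since $|S'|=k-1$, this gives $|I_0|\sum_ww^k\prod_jz_j(w)$. \qed

\section{Proof of Proposition \ref{global}: Global Estimate}\label{secglobal}

The kernel of $\Delta_t$ is bounded by a multiple of $\Psi_{\ell_t}$, where $\Psi_\ell(x)=\ell(1+\ell|x|)^{-2n-5}$. Since $\ell_t|I_t|\ge1$, Jensen's inequality gives
\begin{equation}\label{supbound}
F_uf(t)\lesssim[f]_{u,I_t}\le a_u(f).
\end{equation}
For $J\in\cD$ and $y\notin3J$ we have
\begin{equation}\label{tailkernel}
\sum_{\ell\in2^\Z,\ \ell|J|\ge1}\int_J\Psi_\ell(x-y)\,dx\lesssim\chi_J(y).
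\end{equation}
For fixed $x$ and $I$, the numbers $\Delta_{(I,c)}h(x)$, $c\in\ell\Z$, are the Fourier coefficients of a periodization of $y\mapsto h(x-y)\varphi(\ell y)$. By Parseval's identity and Cauchy--Schwarz, the sum of their squared moduli is $\lesssim(|h|^2*\Psi_\ell)(x)$. With \eqref{tailkernel} this gives
\begin{equation}\label{tail2}
\sum_{t:\,I_t\subset J}|I_t|\,F_2(f1_{(3J)^c})(t)^2\lesssim|J|\,[f]_{2,J}^2 .
\end{equation}

Fix a tent $T$ with $T^\lac\ne\varnothing$, and write $K=I_T$ and $\xi=\xi_T$. There is one centre for each scale $\ell$ occurring in $T^\lac$, and the corresponding symbol is supported at distance comparable to $\ell$ from $\xi$. By Plancherel's theorem,
\begin{equation}\label{plancherel}
\sum_{t\in T^\lac}|I_t|F_2g(t)^2\lesssim\|g\|_2^2 .
\end{equation}
Taking $g=f1_{3K}$ and adding \eqref{tail2} proves the bound for $S^2$.

For $S^1$, let $\mathcal J$ consist of the maximal intervals $J\in\cD$ that meet $3K$ and are such that $3J$ contains no $I_t$ with $t\in T^\lac$. They are shorter than $K$ and partition $3K$. For $J\in\mathcal J$, the triple of its parent contains some $I_t$. A suitable interval of $\cD$ between $I_t$ and $K$ then has length comparable to $|J|$ and lies within distance $O(|J|)$ of $J$. This interval belongs to $\cI$, so $\avg f_{1,J}\lesssim a_1(f)$.

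On each $J\in\mathcal J$ let $g(x)=e^{2\pi i\xi x}|J|^{-1}\int_Jf(y)e^{-2\pi i\xi y}dy$, let $g=0$ off $3K$, and put $b_J=(f-g)1_J$. Then
\[
|g|\lesssim a_1(f)1_{3K},\qquad\|b_J\|_1\lesssim a_1(f)|J|,\qquad\int b_J(y)e^{-2\pi i\xi y}dy=0 .
\]
We have $F_1f\le F_2g+E$, where $E=F_1(f1_{(3K)^c})+\sum_JF_1b_J$. Multiplying by $F_1f$ and using \eqref{supbound}, we get
\[
F_1f(t)^2\lesssim F_2g(t)^2+a_1(f)E(t).
\]
By \eqref{plancherel}, it remains to prove $\sum_{t\in T^\lac}|I_t|E(t)\lesssim(\log R)\,a_1(f)|K|$. The part of $f$ outside $3K$ contributes $\lesssim|K|[f]_{1,K}$, by \eqref{tailkernel}. For $b_J$, the tiles of one scale $\ell$ have disjoint intervals and a common centre, and
\[
\sum_{t\in T^\lac,\ \ell_t=\ell}|I_t|F_1b_J(t)\lesssim\|b_J\|_1\cdot
\begin{cases}
\ell|J|,&\ell|J|\le1,\\
1,&1<\ell|J|<R,\\
(\ell|J|)^{-1},&\ell|J|\ge R.
\end{cases}
\]
The first case uses the cancellation of $b_J$ and $|c_t-\xi|\le A\ell$. The second is Young's inequality. In the third case $|I_t|\le|J|$ and $I_t\not\subset3J$, so $I_t$ is disjoint from $3J$ and we use the decay of the kernel. The sum over $\ell$ is $\lesssim(\log R)\|b_J\|_1$, and summing over $J$ finishes the proof. \qed

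\section{Proof of Proposition \ref{select}: Selection Algorithm}

We proceed in three rounds, each producing one family. Whenever a pair $(T,U)$ is chosen, all tiles of $T$ are removed from the current set, which initially is $\cY$.

In the first round, as long as the current set has a tile with $F_2f(t)>\lambda$, choose such a tile with $|I_t|$ maximal. Take $U=\{t\}$ and a tent $T\ni t$ with $I_T=I_t$.

In the second round, consider the tents $T$ for which the set $U$ of current tiles in $T^<$ satisfies $\sum_{t\in U}|I_t|F_2f(t)^2>\frac12\lambda^2|I_T|$. As long as there is one, choose one with $\xi_T$ minimal. These sums can only decrease, so the chosen frequencies do not decrease. The third round is the same with $T^>$ and with $\xi_T$ maximal.

The covering property, the estimate and the disjointness of the sets $U$ follow from the construction and from $\|f\|_{S^2(\cY)}\le2\lambda$. Let $t,t'$ satisfy the hypothesis of \eqref{orth}. Since $\ell_{t'}\ge D\ell_t$,
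\begin{equation}\label{close}
|c_{t'}-\xi_T|\le4\rho\ell_{t'}+A\ell_t\le B\ell_{t'} .
\end{equation}
We claim that $(T,U)$ was chosen strictly before $(T',U')$. In the first round this holds because $|I_t|>|I_{t'}|$. In the second it holds because $\xi_{T'}>c_{t'}+B\ell_{t'}\ge\xi_T$, and the third is symmetric.

If $I_{t'}$ met $I_T$, it would be contained in $I_T$, being shorter. By \eqref{close} and \eqref{tentdef}, $t'$ would then have been removed with $T$. This contradicts $t'\in U'$. \qed

\section{Proof of Proposition \ref{bessel}: Bessel Type Estimate}

Keep only the pairs with $I_T\subset J$, and let $\Sigma=\sum|I_T|$. We may assume $\Sigma>0$ and $J\subset I_0$, so that $J\in\cI$. Let $\mathcal U$ be the union of the sets $U$, and put $h_t=1_{I_t}\Delta_tf$ for $t\in\mathcal U$. Then $\|h_t\|_2^2\le4\lambda^2|I_t|$ and $\sum_t\|h_t\|_2^2\sim\lambda^2\Sigma$. We first show that
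\begin{equation}\label{ttstar}
\Big\|\sum_{t\in\mathcal U}\Delta_th_t\Big\|_2^2\lesssim\lambda^2\Sigma .
\end{equation}

Expand the square. Two tiles of the same scale interact only if they have the same centre, and then their intervals are disjoint or equal. So the pairs of equal scale contribute $\lesssim\sum_t\|h_t\|_2^2$.

Fix a pair $(T,U)$ and $t\in U$. A tile $t'$ with $\ell_{t'}>\ell_t$ interacts with $t$ only if $|c_t-c_{t'}|\le\rho(\ell_t+\ell_{t'})$. Let $H_t$ be the sum of $|h_{t'}|$ over these $t'\in\mathcal U$. By \eqref{orth}, $H_t$ vanishes on $I_T$. Two distinct such tiles $t',t''$ with $\ell_{t'}\le\ell_{t''}$ satisfy $|c_{t'}-c_{t''}|\le4\rho\ell_{t''}$. Their intervals are therefore disjoint, by separation if the scales agree and by \eqref{orth} otherwise. Hence $\|H_t\|_{L^2(K)}^2\le4\lambda^2|K|$ for every $K\in\cD$ with $|K|=|I_t|$.

The kernel of $\Delta_t\Delta_{t'}$ is $\lesssim\Psi_{\ell_t}$, and $\ell_t\ge1/|I_t|$. Apply Young's inequality on each such $K$ outside $I_T$. The total interaction of $t$ with the tiles $t'$ is
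\[
\lesssim\int|h_t|\,(\Psi_{\ell_t}*H_t)\lesssim\lambda^2|I_t|\Big(1+\frac{\dist(I_t,\R\setminus I_T)}{|I_t|}\Big)^{-2}.
\]
The set $U$ has at most one tile over each interval. So its tiles with a given length $|I_t|=L\le|I_T|$ contribute $\lesssim\lambda^2L$, and all of $U$ contributes $\lesssim\lambda^2|I_T|$. This proves \eqref{ttstar}.

By \eqref{ttstar}, \eqref{tail2} and Cauchy--Schwarz,
\begin{align*}
\lambda^2\Sigma\sim\sum_t\langle\Delta_tf,h_t\rangle
&=\Big\langle f1_{3J},\sum_t\Delta_th_t\Big\rangle+\sum_t\big\langle\Delta_t(f1_{(3J)^c}),h_t\big\rangle\\
&\lesssim a_2(f)|J|^{1/2}(\lambda^2\Sigma)^{1/2}.
\end{align*}
The proposition follows. \qed

\section{Proof of Proposition \ref{model}: Bound of the Model Form}\label{secmodel}

We keep the reductions of Section \ref{overview} and write $L=(\log R)^{(n+1)/2}$.

\begin{lemma}\label{maximal}
Let $I_0\in\cD$ and $\lambda>0$. The union of the intervals $I\in\cD$ with $I\subset I_0$ and $[g]_{1,I}>\lambda$ has measure $\lesssim\lambda^{-1}|I_0|\,[g]_{1,I_0}$.
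\end{lemma}

\begin{proof}
Outside $3I_0$ we have $|I|^{-1}\chi_I\lesssim|I_0|^{-1}\chi_{I_0}$. Hence $[g]_{1,I}\lesssim\inf_IM(g1_{3I_0})+[g]_{1,I_0}$. If $\lambda$ exceeds a large multiple of $[g]_{1,I_0}$, apply the weak $(1,1)$ bound for $M$. Otherwise the claim is trivial.
\end{proof}

\begin{lemma}\label{local}
Let $\cI$ be a stopping region with top $I_0$ containing all $I_P$, $P\in\bP$. Then
\[
\cL_\bP(f_1,\dots,f_{n+1})\lesssim L|I_0|\prod_{j=1}^{n+1}a_{q_j}(f_j).
\]
\end{lemma}

\begin{proof}
Normalize $a_{q_j}(f_j)=1$. Let $Z=\{j:q_j<2\}$. Choose $\varepsilon>0$ such that $1/q_j+\varepsilon\le1/u_j$ and $1/q_j-\varepsilon\ge1/2+\varepsilon$ for $j\in Z$. For $j\notin Z$, the choice $\alpha=1/2$ gives $z_j(w)\le(\log R)^{1/2}w^{-1/q_j'}$.

For $j\in Z$ let $E_{j,0}=\{|f_j|\le1\}$ and $E_{j,i}=\{2^{i-1}<|f_j|^{q_j}\le2^i\}$ for $i\ge1$. Put $f_{j,i}=f_j1_{E_{j,i}}$ and $g_{j,i}=2^i1_{E_{j,i}}$. Since $\sum_ig_{j,i}\le1+2|f_j|^{q_j}$,
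\begin{equation}\label{gsum}
\sum_{i\ge0}[g_{j,i}]_{1,I}\lesssim1\qquad(I\in\cI).
\end{equation}
Consider a stopping region on which $a_1(g_{j,i})\le\tau\lesssim1$. On that region,
\[
a_1(f_{j,i})\le2^{i/q_j}2^{-i}\tau,\qquad a_2(f_{j,i})\le2^{i/q_j}(2^{-i}\tau)^{1/2}.
\]
Therefore
\[
a_1(f_{j,i})^{2\alpha-1}\big(a_2(f_{j,i})w^{-1/2}\big)^{2-2\alpha}\le w^{-1/q_j'}(2^{-i}w)^{\alpha-1/q_j}\tau^\alpha .
\]
Take the better of the two choices $\alpha=1/q_j\pm\varepsilon$. The function $z_j$ associated with $f_{j,i}$ then satisfies
\begin{equation}\label{zlevel}
z_j(w)\lesssim(\log R)^{1/2}w^{-1/q_j'}\,2^{-\varepsilon|i-\log_2w|}\,\tau^{1/2+\varepsilon}.
\end{equation}
For $\mathbf i=(i_j)_{j\in Z}$, let $\cL^{\mathbf i}_\bP$ be the model form with $f_j$ replaced by $f_{j,i_j}$ for $j\in Z$. Then $\cL_\bP\le\sum_{\mathbf i}\cL_\bP^{\mathbf i}$. The hypothesis on $\bq$ says that $\sum_j1/q_j'\ge k$.

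\emph{Strict inequality.} Apply Proposition \ref{tent} on $\cI$, using \eqref{zlevel} with $\tau\sim1$, and sum over $\mathbf i$. This gives
\[
\cL_\bP\lesssim L|I_0|\sum_ww^{k-\sum_j1/q_j'}\lesssim L|I_0|.
\]

\emph{Equality.} Now $\sum_{j\in Z}(1/q_j-1/2)=(n+1)/2-k\ge1/2$, and each term is less than $1/2$. Thus $|Z|\ge2$. Fix $\mathbf i$ and define, for $I\in\cI$,
\[
\tau(I)=\max\big\{[g_{j,i_j}]_{1,I'}:\ j\in Z,\ I'\in\cI,\ I'\supset I\big\}\lesssim1 .
\]
Multi-tiles with $\tau(I_P)=0$ contribute nothing. For integers $\nu\ge-C$ let $\bP_\nu=\{P:2^{-\nu-1}<\tau(I_P)\le2^{-\nu}\}$. Let $I_*$ run over the maximal intervals among the $I_P$ with $P\in\bP_\nu$. By Lemma \ref{maximal},
\[
\sum|I_*|\lesssim2^\nu|I_0|\sum_{j\in Z}[g_{j,i_j}]_{1,I_0}.
\]
Each set $\{I\in\cI:I\subset I_*,\ \tau(I)\le2^{-\nu}\}$ is a stopping region with top $I_*$, and \eqref{zlevel} holds on it with $\tau=2^{-\nu}$. Apply Proposition \ref{tent} to each of these regions. The powers of $w$ cancel, and since $|Z|\ge2$,
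\[
\cL^{\mathbf i}_{\bP_\nu}\lesssim L|I_0|\,2^{\nu}2^{-\nu(1+2\varepsilon)}\Big(\sum_{j\in Z}[g_{j,i_j}]_{1,I_0}\Big)\sum_w\prod_{j\in Z}2^{-\varepsilon|i_j-\log_2w|}.
\]
The sum over $\nu$ converges. In the term containing $[g_{j,i_j}]_{1,I_0}$, sum first over the other entries of $\mathbf i$, then over $w$, and finally over $i_j$ using \eqref{gsum}. The result is $\lesssim L|I_0|$.
\end{proof}

To prove Proposition \ref{model}, we may assume that no $f_j$ vanishes almost everywhere. Given $I_0\in\cD$, let its \emph{children} be the maximal $I\in\cD$ with $I\subset I_0$ and $[f_j]_{q_j,I}>C[f_j]_{q_j,I_0}$ for some $j$. For large $C$, Lemma \ref{maximal} shows that they cover at most half of $I_0$. Let $E(I_0)$ be the part of $I_0$ that they do not cover.

Start with the maximal intervals among the $I_P$ and pass repeatedly to children. This produces a family $\mathcal S$ for which the sets $E(I_0)$, $I_0\in\mathcal S$, are disjoint. Assign each $P$ to the smallest $I_0\in\mathcal S$ containing $I_P$. The intervals of $\cD$ between $I_0$ and the $I_P$ assigned to it form a stopping region, on which $a_{q_j}(f_j)\le C[f_j]_{q_j,I_0}$. By Lemma \ref{local},
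\[
\cL_\bP(f_1,\dots,f_{n+1})\lesssim L\sum_{I_0\in\mathcal S}|E(I_0)|\prod_{j=1}^{n+1}[f_j]_{q_j,I_0}.
\]
It remains to show that the product is $\lesssim\inf_{I_0}\cM_\bq$. As $1\le q_j\le2$,
\[
[f_j]_{q_j,I_0}\lesssim\sum_{i_j\ge0}2^{-(n+2)i_j}\Big(\frac1{|I_0|}\int_{2^{i_j}I_0}|f_j|^{q_j}\Big)^{1/q_j}.
\]
Multiply these sums, and in each term enlarge all the intervals to $2^iI_0$, where $i=\max_ji_j$. The term is then at most $2^{(n+1)i-(n+2)\sum_ji_j}\inf_{I_0}\cM_\bq$, and these coefficients are summable. \qed

\section{Proof of Theorem \ref{sharp}: Sharpness}

Write $e(x)=e^{2\pi ix}$. Let $\widehat\phi\ge0$ be smooth, even, not identically zero and supported in $(-1/8,1/8)$. Then $\phi$ and $\phi*\phi$ are positive on $[-1,1]$. Strong and weak type are unchanged by translating or dilating $\Gamma$. The bounds $|\partial^\alpha m|\lesssim_\alpha d_\Gamma^{-|\alpha|}$ for all $\alpha$ imply $\|m\|_{r,s,\Gamma}\lesssim1$ for all $r,s$.

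\subsection*{Proof of (1)}
Normalize $d_\Gamma(0)=10n$. Then $\|m\|_{r,s,\Gamma}\lesssim\|m\|_{L^r_s}$ for $m$ supported in $\max_j|\xi_j|\le1$. Testing with $\widehat f_j$ concentrated near a point shows that weak type implies $\|m\|_\infty\lesssim\|m\|_{L^r_s}$ for such $m$. This forces $s>n/r$.

For the second condition let $Z=\{j\le n+1:1/p_j>\max(1/2,1/r)\}$, and let $d$ be the number of the remaining indices. We take
\[
m(\xi)=\prod_{j=1}^{n+1}h_j(\xi_j),\qquad\widehat f_j=\overline{h_j}\quad(j\le n),
\]
with $h_j=\widehat\phi$ for $j\in Z$. Let $R$ be large and $T=T_m(f_1,\dots,f_n)$.

If $r\ge2$, put $h_j(\xi)=e(R\xi^2)\widehat\phi(\xi)$ for $j\notin Z$. Then $\|m\|_{L^r_s}\lesssim R^s$. By stationary phase, $\|f_j\|_{p_j}\lesssim R^{1/p_j-1/2}$ for $j\notin Z$. If $n+1\in Z$, then $T$ is a fixed nonzero function. Otherwise $\widehat T$ is a fixed nonzero bump times $e(R\xi^2)$, and $\|T\|_{p,\infty}\gtrsim R^{1/p-1/2}=R^{1/2-1/p_{n+1}}$. In both cases
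\[
s\ge\sum_{j\notin Z}\Big(\frac12-\frac1{p_j}\Big)=\Theta(\bp)-1 .
\]

If $r<2$, we need $s\ge\sum_{j\in Z}1/p_j+d/r-1$. For $|Z|\le1$ this follows from $s>n/r$. Otherwise $n+1\notin Z$, and we put $h_j(\xi)=\widehat\phi(R\xi)$ for $j\notin Z$. Then $\|m\|_{L^r_s}\lesssim R^{s-d/r}$, and $\|f_j\|_{p_j}\sim R^{1/p_j-1}$ for $j\notin Z$. The function $\widehat T$ is nonnegative, is supported in $|\xi|\le1/(8R)$, and has integral $\sim R^{-d}$. Hence $\|T\|_{p,\infty}\gtrsim R^{1/p-d}$. Comparing the powers of $R$ gives the claim.

\subsection*{Proof of (2)}
For large $R$ let
\[
\Omega(R)=\{c\in V\cap\Z^{n+1}:|c|\le R,\ 10n\le d_\Gamma(c)\le20n\},
\]
and let $\nu_R(a)$ count the $c\in\Omega(R)$ with $c_{n+1}=a$. We have $\#\Omega(R)\sim R^k$. Also $\nu_R(a)\lesssim R^{k-1}$, since $\xi_{n+1}$ does not vanish identically on $\Gamma$. Therefore
\begin{equation}\label{nu}
\sum_a\nu_R(a)^2\sim R^{2k-1}.
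\end{equation}
Let $\psi$ be a fixed smooth function on $V$ supported in $\max_{j\le n}|\zeta_j|\le1/2$. Any finite sum of distinct terms $\pm\psi(2^{-i}\xi-c)$, with $c\in\bigcup_R\Omega(R)$, satisfies $|\partial^\alpha m|\lesssim_\alpha d_\Gamma^{-|\alpha|}$ uniformly. The symbols in both examples below have this form.

\emph{A random example.} Let $\kappa$ be large, $H=4^\kappa$, and $R_i=2^{-i}H$ for $0\le i<\kappa$. Let $Z=\{j\le n:p_j<2\}$ and $Z'=\{1,\dots,n\}\setminus Z$. Let $\epsilon_{j,i,a}$ be independent random signs.

For $j\in Z$ let $\widehat f_j$ be the dilate by $H$ of a fixed bump equal to $1$ on $[-2,2]$. Then $\prod_{j\in Z}\|f_j\|_{p_j}\sim H^\beta$, where $\beta=\sum_{j\in Z}(1-1/p_j)$. For $j\in Z'$ let
\[
f_j(x)=\sum_{i<\kappa}\sum_{|a|\le R_i}\epsilon_{j,i,a}R_i^{-1/2}2^{i/p_j}\phi(2^ix)e(2^iax).
\]
The square function of this sum is $\lesssim\min(2^\kappa,1/|x|)^{1/p_j}(1+|x|)^{-2}$. By Khinchin's inequality, $\mathbb E\|f_j\|_{p_j}^{p_j}\lesssim\kappa$. Take
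\[
m(\xi)=\sum_{i<\kappa}\sum_{c\in\Omega(R_i)}\epsilon_{n+1,i,c_{n+1}}\prod_{j\in Z'}\epsilon_{j,i,c_j}\prod_{j\le n}\widehat\phi(2^{-i}\xi_j-c_j).
\]
For each $x$, the value $T(x)=T_m(f_1,\dots,f_n)(x)$ is a polynomial of bounded degree in the signs. In its Walsh expansion, the coefficient of the monomial $\epsilon_{n+1,i,a}$ is
\[
\nu_{R_i}(a)\,e(-2^iax)\,\big(2^i\phi(2^ix)\big)^{|Z|}\prod_{j\in Z'}R_i^{-1/2}2^{i/p_j}(\phi*\phi)(2^ix).
\]
By \eqref{nu}, for $|x|\le2^{-i}$,
\[
(\mathbb E|T(x)|^2)^{1/2}\gtrsim2^{i/p}H^\beta R_i^\theta,\qquad\theta=k-n-\frac12+\sum_{j\le n}\max\Big(\frac1{p_j},\frac12\Big).
\]
All $L^b$ quasi-norms, $0<b<\infty$, of a polynomial of bounded degree in independent signs are comparable, by Bonami's inequality \cite{Bo} and H\"older's inequality.

Weak type bounds $T$ in $L^{p/2}([0,1])$. The case $i=0$ then gives $H^\theta\lesssim\kappa^C$, so $\theta\le0$. Strong type, after integrating over the disjoint intervals $(2^{-i-1},2^{-i})$, gives
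\[
\sum_{i<\kappa}R_i^{p\theta}\lesssim\kappa^{p\sum_{j\in Z'}1/p_j}.
\]
If $Z\ne\varnothing$, the exponent of $\kappa$ is less than $1$, and so $\theta<0$.

Since $\theta\ge k-(n+1)/2$, weak type implies $2k\le n+1$. The next example excludes equality, so assume $2k\le n$. If $p>2$, then $\Theta(\bp)=n/2+1/p_{n+1}<n+1-k$. If $p\le2$, then $\theta=\Theta(\bp)-(n+1-k)$, and $\theta=0$ forces $Z\ne\varnothing$. This proves (2), apart from the critical dimension.

\emph{The critical dimension $2k=n+1$.} Let $\omega(a)=(-1)^{\sum_ia_ia_{i+1}}$ be the Rudin--Shapiro sequence, where $a_i$ are the binary digits of $a\ge0$. We use two properties. First, $|\sum_{0\le a<K}\omega(a)e(ax)|\lesssim K^{1/2}$ for all $K$ and $x$ \cite{Ru}. Second, directly from the definition,
\begin{equation}\label{rs}
\omega(2^{i+1}b+a)=\omega(b)\omega(a)\qquad(b\ge0,\ 0\le a<2^i).
\end{equation}
Let now $H=4^{\kappa+1}$ and $R_i=2^{-i-2}H$ for $1\le i\le\kappa$. Fix $\vartheta\in C_c^\infty((0,1))$ with $\vartheta\ge0$ and $\vartheta(1/2)=1$. Define the $1$-periodic functions
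\[
g(x)=\sum_{0\le a<2H}\omega(a)e((a-H)x),\qquad G_i(x)=\sum_a\vartheta(2^{-i}a)\omega(a)e(ax).
\]
On the torus we have $\|g\|_\infty\lesssim H^{1/2}$ and $\|G_i\|_2\sim2^{i/2}$, and summation by parts gives $\|G_i\|_\infty\lesssim2^{i/2}$. By \eqref{rs}, for each integer $|b|<2R_i$ there is a sign $\eta_{i,b}$ such that
\begin{equation}\label{window}
\text{the multiplier }\vartheta(2^{-i}\xi-2b)\text{ maps }g\text{ to }\eta_{i,b}\,e(2^{i+1}bx)\,G_i(x).
\end{equation}

Put $\varsigma_j=1$ and $g_j=g$ for $j\le k$. Put $\varsigma_j=-1$ and $g_j=\overline g$ for $k<j\le2k$. Let
\[
m(\xi)=\sum_{i=1}^\kappa\sum_{c\in\Omega(R_i)}\prod_{j=1}^{2k}\eta_{i,\varsigma_jc_j}\,\vartheta\big(\varsigma_j(2^{-i}\xi_j-2c_j)\big).
\]
Let $Y$ be the periodic analogue of $T_m(g_1,\dots,g_n)$, with the integral replaced by a sum over integer frequencies. Apply the weak type bound to the functions $g_j(x)\phi(\varepsilon x)$ and let $\varepsilon\to0$. This gives $\|Y\|_b\lesssim H^{n/2}$ on the torus, for $0<b<\min(p,1)$.

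On the other hand, \eqref{window} and $\sum_jc_j=0$ give
\[
\int_0^1Yg_{2k}=\sum_{i=1}^\kappa\#\Omega(R_i)\int_0^1|G_i|^{2k}\gtrsim\sum_{i=1}^\kappa R_i^k2^{ik}\sim\kappa H^k .
\]
So $\|Y\|_1\gtrsim\kappa H^{k-1/2}=\kappa H^{n/2}$. The $i$-th summand of $Y$ equals
\[
\sum_a\pm\nu_{R_i}(a)\,e(-2^{i+1}ax)\,Y_i(x),
\]
where $Y_i$ is obtained by applying the multiplier $\vartheta(2^{-i}\xi)$ to $G_i^k\overline{G_i}^{\,k-1}$. The terms of this sum have disjoint spectra, and $\|Y_i\|_2\lesssim2^{in/2}$. By \eqref{nu}, the summand has $L^2$ norm $\lesssim H^{n/2}$. Hence $\|Y\|_2\lesssim\kappa H^{n/2}$. Interpolating $L^1$ between $L^b$ and $L^2$ gives $\|Y\|_b\gtrsim\kappa H^{n/2}$, a contradiction for large $\kappa$.

\subsection*{Proof of (3)}
In this range \eqref{goal} is a bound for $\Lambda_m$, and the three variables play symmetric roles. So we may assume that the tangent is parallel to $\Gamma_0=\{\xi_3=0\}$. With the notation of the last example, let
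\[
m(\xi)=\sum_{i=1}^\kappa\sum_{|b|\le R_i}\eta_{i,b+2}\,\eta_{i,b}\,\vartheta(2^{-i}\xi_1-2b-4)\,\vartheta(-2^{-i}\xi_2-2b).
\]
The $i$-th summand is supported where $3\cdot2^i<|\xi_3|<5\cdot2^i$. Thus $|\partial^\alpha m|\lesssim_\alpha d_{\Gamma_0}^{-|\alpha|}$, uniformly in $\kappa$.

By \eqref{window}, the periodic operator maps $(g,\overline g)$ to $\sum_i(2R_i+1)e(2^{i+2}x)|G_i|^2$. The pairing of this function with $h=\sum_ie(-2^{i+2}x)$ equals $\sum_i(2R_i+1)\|G_i\|_2^2\sim\kappa H$. Since $h$ is lacunary, $\|h\|_{p_3}\lesssim\kappa^{1/2}$. Multiplying the three functions by $\phi(\varepsilon x)$ and letting $\varepsilon\to0$, we see that the constant in \eqref{goal} is $\gtrsim\kappa^{1/2}$.

Translate the point of tangency to the origin and dilate $\Gamma$ by a large factor. The dilated arc passes within distance $1$ of every point of an arbitrarily long segment of $\Gamma_0$. Translate $m$, which has compact support, along $\Gamma_0$ so that its support lies over this segment. Then $d_\Gamma\lesssim d_{\Gamma_0}$ on the support of $m$, and this support is disjoint from $\Gamma$ once the dilation factor is large enough. Hence $\|m\|_{r,s,\Gamma}\lesssim1$ uniformly in $\kappa$, and strong type fails. \qed

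\end{document}
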